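\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tens}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\G}{\mathbf{G}}
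\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}

\title{Del Pezzo Surfaces of degree 6 over an Arbitrary Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the families of integral Gorenstein del Pezzo surfaces of
degree 6, cones excepted, over any base scheme. Such a family is
equivalent to a quaternion algebra over a Gorenstein cubic algebra,
together with an irreducible cubic form. The families with normal
fibers are equivalent to torsors under explicit groups of dimension
two. Over a field or a semilocal ring they are classified by pairs of
Azumaya algebras. This removes the smoothness hypothesis from a
theorem of Blunk.
\end{abstract}
\maketitle

\section{Introduction}

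Smooth del Pezzo surfaces of degree 6 over a field $F$ are all forms
of one toric surface, so they can be studied by Galois descent.
Following work in \cite{Cor05} and \cite{CKM07}, Blunk \cite{Blu10}
classified them in this way. His invariants are Azumaya algebras $B$
and $Q$ of ranks 9 and 4, whose centers $K$ and $L$ are \'etale over
$F$ of degrees 2 and 3. Both algebras are split by $K\tens_F L$ and
have trivial corestriction. Once singular surfaces are allowed, a
family is no longer a form of a single surface, and descent alone
cannot classify it.

Several parts of the picture have been extended to families.
Kuznetsov \cite{Kuz21} attached covers of degrees 2 and 3, with Brauer
classes, to a family with du Val fibers over a field of characteristic
not 2 or 3, and used them to describe its derived category. Kresch and
Tschinkel \cite{KT19} extended Blunk's bijection to smooth families
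over a regular scheme, taken up to birational equivalence. They showed
that it fails for isomorphism classes, and they constructed certain
degenerations along disjoint regular divisors when 6 is invertible.
Fukuoka \cite{Fuk18} treated Mori fibrations from a smooth complex
threefold to a curve. He embedded them as relative hyperplane sections
in fibrations with general fiber $(\P^1)^3$, and showed that every
integral Gorenstein del Pezzo surface of degree 6 other than a cone,
normal or not, occurs as a fiber. We classify all families of these
surfaces up to isomorphism, with no condition on the base, the total
space, or the characteristic.

Section \ref{secForms} constructs a surface from a triple $(L,Q,f)$.
Here $L$ is a Gorenstein cubic algebra, $Q$ is an Azumaya $L$-algebra
of rank 4, locally equal to $\End_L(M)$, and $f$ is an irreducible
cubic form on $M$, given up to a scalar, such that $f(lm)=N(l)f(m)$.
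Section \ref{secTorsors} shows that the nondegenerate triples are the
same as torsors under the groups
\[T=(K\tens L)^\times/K^\times L^\times,\]
where $K$ is an arbitrary quadratic algebra. Our main result is
Theorem \ref{main}: over every scheme, triples are equivalent to del
Pezzo surfaces of degree 6 having no cone as a fiber, and the
nondegenerate triples correspond to the surfaces with normal fibers.
This is an equivalence of stacks over $\Z$. It becomes false if cones
or reducible fibers are admitted (Remarks \ref{cones} and
\ref{reducible}).

In Section \ref{secPairs} we compute $H^1(Y,T)$ for every scheme $Y$.
The answer says which pairs of Brauer classes come from a surface, and
how many torsors share a given pair. It follows (Theorem \ref{pairs})
that over any field or semilocal ring, Blunk's classification holds
for all surfaces with du Val singularities, once $K$ is allowed to be
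any quadratic algebra and $L$ any Gorenstein cubic algebra.

Our conventions are as follows.

$Y$ is an arbitrary scheme, $R$ a commutative ring, and $k$ an
algebraically closed field. Sheaves, cohomology and the word
``locally'' refer to the \'etale topology.

A \emph{del Pezzo surface of degree 6} over $k$ is an integral
Gorenstein projective surface $S$ such that $\omega_S^{-1}$ is ample,
$\omega_S^2=6$, and $H^1(S,\cO_S)=0$. The last condition is automatic
if $S$ is normal or $k$ has characteristic zero. It is equivalent to
$\chi(\cO_S)=1$, so it also holds for degenerations of smooth surfaces
(see \cite{HW81}, \cite{Rei94}). We call $S$ a \emph{cone} if its
anticanonical image is one. A del Pezzo surface of degree 6 over $Y$
is a flat proper $Y$-scheme of finite presentation whose geometric
fibers are such surfaces.

A quadratic (resp. cubic) algebra is a commutative $\cO_Y$-algebra
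which is locally free of rank 2 (resp. 3). Its norm is $N$. A cubic
algebra $L$ is \emph{Gorenstein} if its dual $L^*$ is an invertible
$L$-module, or equivalently if $L$ is locally generated by one
element. The adjoint of $l\in L$ is $l^\#$, so that $ll^\#=N(l)$.

For a finite locally free algebra $E$, $\G_E$ is its group scheme of
units, $\Br(E)=H^2(\Spec E,\gm)=H^2(Y,\G_E)$, and $\cor$ is the map
induced by the norm. We write $KL$ for $K\tens_{\cO_Y}L$.

\section{Norm Forms}
\label{secForms}

We begin with the known geometric classification. It is due to Hidaka
and Watanabe \cite{HW81} for normal surfaces, and to Reid
\cite[1.3, Theorem 1.5, Corollary 4.10]{Rei94} for the others. It
holds in every characteristic.

\begin{proposition}\label{known}
Let $S$ be a del Pezzo surface of degree 6 over $k$, and put
$\cO(1)=\omega_S^{-1}$.
\begin{enumerate}
\item[i.] $H^1(S,\cO(n))=0$ for all $n$, and the complete linear
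system $|\cO(1)|$ embeds $S$ in $\P^6$ as an intersection of quadrics.
\item[ii.] If $S$ is normal and not a cone, it has du Val
singularities. Its minimal resolution is a blow up of $\P^2$ at three
possibly infinitely near points, and contains no curve of
self-intersection less than $-2$.
\item[iii.] If $S$ is neither normal nor a cone, it is the projection
of a rational normal scroll in $\P^7$ from a point off the scroll.
Either the scroll has type $(2,4)$ and the point is in the plane of
the directrix conic, or it has type $(1,5)$ and the point is in the
plane spanned by the directrix line and a ruling.
\end{enumerate}
\end{proposition}

Let $j$ be the number of $\mathrm{PGL}_2(k)$-orbits of base point free
pencils of degree 2 on $\P^1$. Thus $j=1$, except in characteristic 2,
where the inseparable pencil gives $j=2$.

\begin{lemma}\label{count}
Up to isomorphism, and leaving out cones, there are at most $6$ normal
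and at most $j+1$ non-normal del Pezzo surfaces of degree 6 over $k$.
\end{lemma}

\begin{proof}
In case ii, the bound on self-intersections means that the three
points form a curvilinear subscheme of length 3. Up to
$\mathrm{PGL}_3(k)$, this subscheme is determined by its
multiplicities and by whether it lies on a line. In case iii, the
automorphisms of the scroll act linearly on $\P^7$. For type $(2,4)$,
the center is determined by the pencil that it cuts on the conic, and
every automorphism of the conic extends to the scroll. For type
$(1,5)$, the center is determined by the ruling and by the induced
isomorphism from the directrix to the ruling, which fixes their common
point. The automorphisms of the scroll are transitive on these data.
\end{proof}

We now construct the threefolds in which our surfaces will lie. Let
$L=R[t]/(g)$ with $g$ a monic cubic, and let $M$ be a free $L$-module
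of rank 2. Let $W$ be the closed subscheme of the Grassmannian
parametrizing the $L$-module quotients $\cE$ of $M$ which are locally
free of rank 3 over the base, and on which $t$ has characteristic
polynomial $g$. The last condition says that $\det(l|\cE)=N(l)$
identically in $l$, so it does not depend on $t$. We also write $\cE$
for the universal quotient, and put $\cO(1)=\det\cE$. If $L=R^3$, then
$W=(\P^1)^3$. The scheme $W$, and the resolution used below, are
special cases of constructions of Pappas and Rapoport \cite{PR03}.

Let $W^0\subset W$ be the open set where $\cE$ is an invertible
$L$-module. Regard $M$ as an affine space, and let $M^0\subset M$ be
the open set of vectors which are part of an $L$-basis. The map
$m\mapsto M/Lm$ makes $M^0$ a $\G_L$-torsor over $W^0$. We denote the
image of $m$ by $Lm$. For a root $z\in R$ of $g$, put
$\cF_z=\cE/(t-z)\cE$.

\begin{lemma}\label{chart}
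The scheme $W$ is flat over $R$. If $R=k$, it is a normal integral
threefold of degree 6 with hypersurface singularities, and
$\dim(W\setminus W^0)\le1$. Each $\cF_z$ is then a maximal
Cohen-Macaulay sheaf, invertible on $W^0$.
\end{lemma}

\begin{proof}
Given an $L$-basis $v_1,v_2$ of $M$, consider the open set where
$v_1,tv_1,v_2$ is a basis of $\cE$. On it there is a unique function
$e$ such that $w=v_2-ev_1$ satisfies relations
\[(t-a)w=bv_1,\qquad r(t)v_1=b'w\]
in $\cE$, with $a,b,b'$ functions and $r$ a monic quadratic
polynomial. The characteristic polynomial of $t$ is $(t-a)r(t)-bb'$.
It equals $g$ exactly when $r(t)=(g(t)-g(a))/(t-a)$ and $bb'+g(a)=0$.
So this open set is
\begin{equation}\label{eq:chart}
\Spec R[e,a,b,b']/(bb'+g(a)).
\end{equation}

Over $k$ these charts cover $W$. Indeed, a quotient is either cyclic,
or a sum of two cyclic modules of dimensions 2 and 1. Take the
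generators $1,t^2$ in the first case, and generators of the two
summands in the second. As $L$ is Artinian, they lift to a basis of
$M$. Bases of a geometric fiber lift after a flat local extension of
the base, so $W$ is flat for any $R$.

Let $R=k$. The charts are normal and integral. At a point outside
$W^0$ both relations vanish for some value of $t$, so
$b=b'=g(a)=0$. This gives the bound on the dimension, and shows that
the irreducible set $W^0$ is dense. On a chart, $\cF_z$ is the cokernel
of a $2\times2$ matrix over $k[e,a,b,b']$ with determinant
$(z-a)r(z)-bb'=-(bb'+g(a))$, so it is maximal Cohen-Macaulay. Finally,
by flatness over the space of all monic cubics, the degree of $W$ is
that of $(\P^1)^3$.
\end{proof}

\begin{lemma}\label{cohW}
Let $R=k$. Then $\omega_W=\cO(-2)$, and
\[H^*(W,\cO)=k,\quad H^*(W,\cF_z)=M/(t-z)M,\quad
\Ext^*_W(\cE,\cF_z)=k,\]
all in degree zero. The sheaves $\cO(-1)$, $\cF_z(-1)$, $\cF_z(-2)$
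and $\cE^*\tens\cF_z(-1)$ have no cohomology.
\end{lemma}

\begin{proof}
Write $g=\prod(t-z_i)$ with $z_1=z$. Let $\widetilde W$ parametrize
the chains of submodules $M=M_0\supset M_1\supset M_2\supset M_3$ in
which $\cL_i=M_{i-1}/M_i$ is a line bundle on which $t$ acts by $z_i$.
The preimage $\Lambda_i$ of $M_i$ in $\cO[t]^2$ is a projective
$\cO[t]$-module of rank 2, with determinant generated by
$(t-z_1)\cdots(t-z_i)$. Thus $\widetilde W$ is a tower of three
$\P^1$-bundles. At the $i$-th step, $\cL_i$ is the tautological
quotient of the bundle $\Lambda_{i-1}/(t-z_i)\Lambda_{i-1}$, which has
trivial determinant. Write $[n_1,n_2,n_3]$ for
$\bigotimes\cL_i^{n_i}$. Then $\omega_{\widetilde W}=[-2,-2,-2]$.

The quotient $M/M_3$ defines $\pi:\widetilde W\ra W$. The bundle
$\pi^*\cE$ is filtered by the $\cL_i$, and $\pi^*\cO(1)=[1,1,1]$. An
invertible $L$-module has only one filtration of the required kind, so
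$\pi$ is an isomorphism over $W^0$. Hence $\omega_W=\cO(-2)$.

The automorphisms $v_2\mapsto v_2+\lambda v_1$ of $M$ act on
$\widetilde W$ and translate the coordinate $e$ of (\ref{eq:chart}).
So over a chart, $\pi$ is the product of $\A^1$ with a resolution of
the surface $bb'+g(a)=0$, whose singularities are rational of type
$A$. Thus $R\pi_*\cO=\cO$, and the fibers of $\pi$ have dimension at
most 1. As $\cL_1$ is globally generated, $R^1\pi_*\cL_1=0$. The map
$\cF_z\ra\pi_*\cL_1$ is an isomorphism on $W^0$, with reflexive source
and torsion free target. Therefore $R\pi_*\cL_1=\cF_z$.

We can now compute on $\widetilde W$, by the projection formula. The
bundles $[0,0,0]$ and $[1,0,0]$ have cohomology $k$ and $M/(t-z)M$. A
bundle whose last nonzero exponent is $-1$ has no cohomology. This
covers every line bundle that occurs, except $[-1,-2,-2]$ and
$[0,-1,-2]$. Their Serre duals $[-1,0,0]$ and $[-2,-1,0]$ have no
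cohomology either.
\end{proof}

A \emph{norm form} on $M$ is a polynomial function $f$ such that
$f(lm)=N(l)f(m)$ identically in $l\in L$ and $m\in M$. For $L$ \'etale
over a field, these are the twisted Bhargava cubes of Gan and Savin
\cite{GS14}.

\begin{lemma}\label{forms}
The module $H^0(W,\cO(1))$ is identified with the module of norm
forms. For $M=L^2$, each norm form is uniquely written as
\begin{equation}\label{eq:form}
f(x,y)=\alpha N(x)+\beta(x^\#y)+\gamma(xy^\#)+\delta N(y),
\end{equation}
with $\alpha,\delta\in R$ and $\beta,\gamma\in L^*$. Over $k$, the
divisor of $f\ne0$ on $W$ is integral if and only if the polynomial
$f$ is irreducible. It is then a del Pezzo surface of degree 6, with
anticanonical bundle $\cO(1)$, and it is not a cone.
\end{lemma}

\begin{proof}
Over $k$, an integral divisor $S\in|\cO(1)|$ is a del Pezzo surface of
degree 6 by adjunction and Lemma \ref{cohW}. Its tangent spaces have
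dimension at most 4, while the tangent space at the vertex of a cone
has dimension 6. Such divisors exist by Bertini's theorem, so
Proposition \ref{known}.i gives $H^*(W,\cO(1))=k^8$, in degree zero.
Hence for any $R$ the module $H^0(W,\cO(1))$ is locally free of rank 8
and commutes with base change.

Wedging with $m$ identifies $M/Lm$ with $\bigwedge^2_LM\cong L$. This
trivializes $\cO(1)$ on $M^0$, and identifies its sections on $W^0$
with the functions on $M^0$ satisfying $f(lm)=N(l)f(m)$. The
complements of $W^0$ and $M^0$ have codimension at least 2 in
Cohen-Macaulay fibers, so these sections and functions extend uniquely
to $W$ and $M$. The expressions (\ref{eq:form}) supply eight norm
forms which are independent in every fiber, and hence a basis.

Over $k$, the divisors of $f$ on $W$ and on $M$ are Cohen-Macaulay, so
their integrality can be tested on $W^0$ and $M^0$. The two tests
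agree, because $\G_L$ is smooth and connected.
\end{proof}

Now let $L$ be a Gorenstein cubic algebra over $Y$, and $Q$ an Azumaya
$L$-algebra of rank 4. Locally on $Y$ we have $Q=\End_L(M)$, and an
isomorphism between two such algebras locally comes from a semilinear
isomorphism of modules, unique up to $L^\times$. The group $L^\times$
acts trivially on $W$, and by scalars on norm forms. So $W$ and the
$\P^7$-bundle of lines of norm forms descend to $Y$.

A \emph{triple} $(L,Q,f)$ consists of $L$, $Q$, and a section $f$ of
this $\P^7$-bundle which is an irreducible polynomial in every
geometric fiber. An isomorphism of triples is an $\cO_Y$-algebra
isomorphism $Q\ra Q'$ carrying $f$ to $f'$. We write $S(L,Q,f)$ for
the divisor of $f$. By Lemma \ref{forms}, it is a del Pezzo surface of
degree 6 over $Y$, and none of its fibers is a cone.

\section{Torsors}
\label{secTorsors}

Let $S=S(L,Q,f)$. At a point $Lm$ of $S\cap W^0$, the differential
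$df_m$ vanishes on $Lm$. Let $U\subset S\cap W^0$ be the open set
where $df_m$ generates the invertible $L$-module $(M/Lm)^*$. It is
smooth over $Y$. We call the triple \emph{nondegenerate} if $U\ra Y$
is surjective. A \emph{pointed triple} is a triple with a section $p$
of $U$.

Let $\cA$ be the stack of pairs $(K,L)$, with $K$ a quadratic algebra
and $L$ a Gorenstein cubic algebra. For such a pair define $T$ by the
exact sequence
\begin{equation}\label{eq:T}
1\ra\gm\ra\G_K\times\G_L\ra\G_{KL}\ra T\ra1.
\end{equation}
When $K$ and $L$ are \'etale, this is the torus of \cite{CKM07} and
\cite{Blu10}. In general its fibers can have unipotent parts. The
image $H$ of $\G_K\times\G_L$ is a smooth subgroup of $\G_{KL}$. It is
closed, since it consists of the units which have rank one as tensors.

We attach a pointed triple to $(K,L)$, starting with the universal
case. Let $P=\Z[\theta,\bar\theta,t_1,t_2,t_3]$, and let $R_0$ be the
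ring of invariants of $S_2\times S_3$. Put $t=t_1$, $K=R_0[\theta]$,
$L=R_0[t]$, and
\[\Delta=(t_1-t_2)(t_1-t_3)(t_2-t_3),\qquad
\eta=\theta t_2+\bar\theta t_3.\]
A bar will denote the exchange of $\theta$ and $\bar\theta$. Let
$E\subset P$ be the ring of elements fixed when we exchange $\theta$
with $\bar\theta$ and $t_2$ with $t_3$ simultaneously. (This is a
product of two quadratic $L$-algebras in the sense of \cite{Loo96}.)
For $e\in E$, the element $e-\bar e$ changes sign under each of the two
exchanges, so it is an $L$-multiple of
$(\theta-\bar\theta)(t_2-t_3)=\eta-\bar\eta$. It follows that
$E=L\oplus L\eta$.

Let $\rho$ permute the $t_i$ cyclically. For $e\in E$ and $w\in KL$,
with indeterminate coefficients, put
\[\Pi(e)=e\,\rho(e)\,\rho^2(e),\qquad
f_K(e)=\frac{\Pi(e)-\overline{\Pi(e)}}{(\theta-\bar\theta)\Delta},\]
\[\mu(w)=w(\theta,t_2)\,w(\bar\theta,t_3)\in E.\]
The numerator of $f_K$ is alternating under both $S_2$ and $S_3$. So
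$f_K$ has coefficients in $R_0$, and it is a norm form on $E$. The map
$\mu$ is multiplicative, and $\Pi(\mu(w))$ is the norm $N(w)\in R_0$.
Thus
\begin{equation}\label{eq:mu}
f_K(\mu(w)e)=N(w)f_K(e),\qquad \mu(a\tens l)=N(a)\,l^\#.
\end{equation}

Write $f_K(x+y\eta)$ in the form (\ref{eq:form}). Then $\alpha=0$, and
$\beta(y)$ is the cyclic sum of $y(t_1)(t_2-t_3)/\Delta$. That is,
$\beta$ is the standard generator $\beta_0$ of $L^*$, given by
\[\beta_0(u_0+u_1t+u_2t^2)=u_2.\]
Expanding $u^\#=u(t_2)u(t_3)$ gives
\begin{equation}\label{eq:conic}
\beta_0(u^\#)=u_1^2+u_2(-u_0+\nu_1u_1+\nu_2u_2),
\end{equation}
with constants $\nu_1,\nu_2$ depending only on $g$. This is the
equation of a smooth conic. We also have
\begin{equation}\label{eq:K}
f_K(u_0+u_1t+\eta)=(u_1-\theta)(u_1-\bar\theta).
\end{equation}
Indeed, $\Pi$ and $\overline\Pi$ are here the products of
$u_0+u_1t_{\sigma1}+\theta t_{\sigma2}+\bar\theta t_{\sigma3}$ over the
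even and the odd permutations $\sigma$. They agree when $u_1=\theta$
or $u_1=\bar\theta$. By (\ref{eq:conic}), the left side of
(\ref{eq:K}) has degree 2 with leading part $u_1^2$, which proves the
formula.

The form $f_K$ is irreducible in each geometric fiber. To see this,
write $f_K(x+y\eta)=N(y)f_K(x/y+\eta)$. The quadratic polynomial
$f_K(u+\eta)$ is irreducible by (\ref{eq:conic}), so a reducible $f_K$
would be divisible by a linear factor $y\mapsto y(z)$ of $N(y)$. This
factor would divide $\beta_0(y)$, which is impossible as
$\beta_0(1)=0$.

So $(L,\End_L(E),f_K)$, with $p=L\cdot1$, is a pointed triple. By
(\ref{eq:mu}), multiplication by $\mu(w)$ defines an action of $T$ on
the underlying triple.

These objects do not depend on the generators $\theta$ and $t$. In
fact $P=K\tens\widetilde L$, where $\widetilde L$ is the quotient of
$L\tens L$ by the annihilator of the diagonal ideal. The group $S_3$
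acts by permuting the three maps from $L$ to $\widetilde L$, which
send $l$ to $l\tens1$, $1\tens l$ and $\Tr(l)-l\tens1-1\tens l$. So
$P$ and its group action are defined on $\cA$. The map
$\Spec R_0\ra\cA$ is a smooth cover, and invariants commute with flat
base change. A change of generators multiplies the non-zero-divisor
$(\theta-\bar\theta)\Delta$ by a unit. Hence $E$, $\mu$ and the line
spanned by $f_K$ descend to $\cA$. By pullback, every pair $(K,L)$
over every scheme has a \emph{standard pointed triple}, with an action
of $T$, functorially in $(K,L)$.

The quadric in the next proof is the image of the classical double
projection from $p$, which was used in families in \cite{Fuk18}.

\begin{proposition}\label{pointed}
This construction is an equivalence from $\cA$ to the stack of pointed
triples.
\end{proposition}

\begin{proof}
The question is local, and we may fix $L=R[t]/(g)$ and consider only
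isomorphisms which are the identity on $L$. Given a pointed triple,
choose a basis of $M$ with $p=L(1,0)$. In (\ref{eq:form}) we then have
$\alpha=0$, and $\beta$ generates $L^*$. After rescaling the second
basis vector, $\beta=\beta_0$. The form is now determined by
\[q(u)=f(u,1)=\beta_0(u^\#)+\gamma(u)+\delta.\]

An isomorphism between two such pointed triples has a unique
representative $(x,y)\mapsto(\lambda x+vy,y)$, with
$\lambda\in L^\times$ and $v\in L$. It pulls $f'$ back to $\kappa f$
for some $\kappa\in R^\times$. The terms linear in $y$ give
$\lambda^\#=\kappa$. So $\lambda=N(\lambda)/\kappa$ lies in $R^\times$,
and $\kappa=\lambda^2$. The isomorphisms are therefore the pairs
$(\lambda,v)\in R^\times\times L$ with
\begin{equation}\label{eq:iso}
q'(\lambda u+v)=\lambda^2q(u).
\end{equation}

By (\ref{eq:conic}), a translation of $u_2$ removes the linear term in
$u_0$. Then
\begin{equation}\label{eq:normal}
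q(u)=h(u_1)+u_2(-u_0+\nu_1u_1+\nu_2u_2+d),
\end{equation}
with $h$ a monic quadratic polynomial and $d\in R$. A translation of
$u_0$ changes $d$ arbitrarily and preserves $h$. By (\ref{eq:K}), the
standard triple of $K=R[\theta]/(h)$ has the form (\ref{eq:normal})
with this same $h$. So our functor is locally essentially surjective.

Let $q$ and $q'$ be standard. The coefficient of $u_0$ in
(\ref{eq:iso}) gives $v_2=0$. What remains of (\ref{eq:iso}) is
\[h'(\lambda u_1+v_1)=\lambda^2h(u_1),\qquad
v_0=\nu_1v_1+d'-\lambda d.\]
The solutions correspond bijectively to the isomorphisms between $K$
and $K'$, by $\theta'=\lambda\theta+v_1$. This bijection is the one
induced by our functor. Indeed, this substitution gives
$\eta'=\lambda\eta+v_1(\Tr(t)-t)$, and so induces the pair
$(\lambda,\,v_1t-v_1\Tr(t))$.
\end{proof}

\begin{proposition}\label{orbit}
For a standard pointed triple, the orbit map $T\ra U$ of $p$ is an
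isomorphism.
\end{proposition}

\begin{proof}
We may work over $R_0$. Consider $\G_{KL}\ra U$, $w\mapsto L\mu(w)$.
The tangent space of $U$ at $p$ is $(\Ker\beta_0)\eta\subset E/L$. The
differential of $\mu$ at 1 sends $\theta t$ to $\eta$, and
$\theta t^2$ to
\[\theta t_2^2+\bar\theta t_3^2\equiv(\Tr(t)-t)\eta\pmod L.\]
These two vectors span the tangent space. By homogeneity the map is
smooth, and so the stabilizer of $p$ is flat over $R_0$. It contains
$H$. On the geometric generic fiber, $\mu(w)\in L$ means that the
$2\times3$ matrix with rows $(w(\theta,t_i))$ and
$(w(\bar\theta,t_i))$ has rank one, that is, $w\in H$. Since $H$ is
closed and the stabilizer is flat, they are equal. Thus $T\ra U$ is an
open immersion.

It remains to prove surjectivity over $k$. Let $G$ be the reduced
identity component of the automorphism group of the triple. By
Proposition \ref{pointed}, each point of $U(k)$ is the base point of a
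standard triple, so its $G$-orbit is open by what we have just shown.
As $U$ is irreducible, $G(k)$ is transitive on $U(k)$. The group
$\Sigma$ of automorphisms fixing $p$ is $\Aut(K)\times\Aut(L)$, again
by Proposition \ref{pointed}, and it normalizes $T(k)$. The group
$T(k)\Sigma$ contains the nonempty open set of elements of $G(k)$
which send $p$ into $T(k)p$. So it contains $G(k)$, and
$U(k)=T(k)p$.
\end{proof}

\begin{theorem}\label{torsors}
Twisting the standard triple gives an equivalence between the following
groupoids:
\begin{itemize}
\item Pairs $(K,L)$ over $Y$, together with a torsor under the group
$T$ of (\ref{eq:T}).
\item Nondegenerate triples over $Y$.
\end{itemize}
The torsor is recovered as the open set $U$.
\end{theorem}

\begin{proof}
Both sides are stacks. For a nondegenerate triple, $U\ra Y$ is smooth
and surjective, so it has sections locally. Thus the triple is locally
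standard. By Propositions \ref{pointed} and \ref{orbit}, an isomorphism
between two standard triples is uniquely an isomorphism of pairs
followed by a translation. The same is true of isomorphisms between
pairs with trivial torsors. The last assertion follows from
Proposition \ref{orbit}.
\end{proof}

\section{The Main Theorem}
\label{secMain}

We now recover a triple from its surface. The idea is that the
restriction of $\cE$ to the surface is rigid and is determined by the
surface. For smooth surfaces, $\cE$ is the sum of the three conic
classes, which underlie the bundle $\mathcal J$ of \cite{Blu10}. For
du Val surfaces, moduli of sheaves with the Hilbert polynomial below
were studied in \cite{Kuz21}. In this section $\cE$ and $\cF_z$ denote
the restrictions to the surface.

\begin{lemma}\label{cohS}
Let $S=S(L,\End_L(M),f)$ over $k$.
\begin{enumerate}
\item[i.] Each $\cF_z$ is torsion free of rank one, with Hilbert
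polynomial $(3n+2)(n+1)$, and $\Ext^*(\cE,\cF_z)=k$ in degree zero.
\item[ii.] For any ordering $z_1,z_2,z_3$ of the roots of $g$, the
subsheaves $(t-z_1)\cdots(t-z_i)\cE$ filter $\cE$ with quotients
$\cF_{z_i}$.
\item[iii.] $H^*(S,\cE)=M$ and $\Ext^*(\cE,\cE)=L$, both in degree
zero.
\end{enumerate}
\end{lemma}

\begin{proof}
A maximal Cohen-Macaulay sheaf remains so on a Cartier divisor, and
$S$ meets $W^0$. So $\cF_z$ is torsion free of rank one. Lemma
\ref{cohW} and the restriction sequence give $\Ext^*(\cE,\cF_z)=k$,
$H^*(S,\cF_z)=M/(t-z)M$ and $H^*(S,\cF_z(-1))=0$. As the Hilbert
polynomial has leading term $3n^2$, this proves i. The natural map from
$\cF_{z_i}$ onto the $i$-th quotient in ii is an isomorphism on
$S\cap W^0$, so it is injective. Comparing with the corresponding
filtration of $M$ gives $H^*(S,\cE)=M$. Likewise $\Ext^*(\cE,\cE)$ has
dimension 3 and lies in degree zero. It contains $L$, which acts
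faithfully on $\cE$.
\end{proof}

\begin{lemma}\label{unique}
If a surface $S$ over $k$ is obtained from two triples, the resulting
bundles $\cE$ and $\cE'$ on $S$ are isomorphic.
\end{lemma}

\begin{proof}
Both triples give $\cO(1)=\omega_S^{-1}$. For a sheaf $\cF$ of rank
one, the Riemann-Roch theorem for singular varieties
\cite[Corollary 18.3.1]{Ful98} gives
\[\chi(\cE^*\tens\cF)=3\chi(\cF)-c_1(\cO(1))\cdot\tau_1(\cF)
+\ch_2(\cE)\cdot[S],\]
where $c_1(\cO(1))\cdot\tau_1(\cF)$ is the linear coefficient of the
Hilbert polynomial of $\cF$. So if $\cF'=\cF'_{z'}$ is one of the
sheaves of the second triple, Lemma \ref{cohS} gives
$\chi(\cE^*\tens\cF')=\chi(\cE^*\tens\cF_z)=1$.

A nonzero map between torsion free sheaves of rank one is injective.
Comparing Hilbert polynomials, $\Hom(\cF',\cF_z(-1))=0$ for all $z$.
Thus $\Ext^2(\cE,\cF')=\Hom(\cF',\cE(-1))^*=0$, and so
$\Hom(\cE,\cF')\ne0$. The filtration of $\cE$ then yields a nonzero map
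$\cF_z\ra\cF'$ for some $z$, and this map is an isomorphism. By
symmetry, the two triples give the same set of isomorphism classes of
sheaves. Distinct roots $z,w$ give distinct classes, since $\cE$
surjects onto $\cF_z\oplus\cF_w$ and $\Hom(\cE,\cF_z)=k$.

Let $J$ and $J'$ be the radicals of $L$ and $L'$. We have shown that
$\cE/J\cE\cong\cE'/J'\cE'$. The sheaf $J'\cE'$ is filtered by sheaves
isomorphic to various $\cF_z$, so $\Ext^1(\cE,J'\cE')=0$, and the
isomorphism lifts to a map $\cE\ra\cE'$. Its inverse lifts in the same
way. The composite is an element of $\End(\cE)=L$ congruent to 1
modulo $J$, hence a unit. As both bundles have rank 3, they are
isomorphic.
\end{proof}

\begin{proposition}\label{artin}
Let $R$ be an Artinian local ring with residue field $k$. The functor
$(L,Q,f)\mapsto S(L,Q,f)$ is an equivalence from triples over $R$ to
del Pezzo surfaces of degree 6 over $R$ whose closed fiber is not a
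cone. The closed fiber is normal if and only if the triple is
nondegenerate.
\end{proposition}

\begin{proof}
Over $R$, every triple has $L=R[t]/(g)$ and $Q=\End_L(M)$. By Lemma
\ref{cohS} and base change, $L=\End(\cE)$ and $M=H^0(S,\cE)$.

We first prove full faithfulness. Let $\phi:S\ra S'$ be an isomorphism
between the surfaces of two triples. The bundles $\cE$ and
$\phi^*\cE'$ are isomorphic on the closed fiber, by Lemma
\ref{unique}. Since $\Ext^1(\cE_k,\cE_k)=0$, they are isomorphic on
$S$. An isomorphism between them induces compatible isomorphisms
$L\ra L'$ and $M\ra M'$. The resulting isomorphism $W\ra W'$ extends
$\phi$, and so it carries $f$ to $f'$ up to a unit. Conversely, any
semilinear isomorphism $M\ra M'$ which induces $\phi$ comes from an
isomorphism $\cE\ra\phi^*\cE'$. These form a torsor under $L^\times$.
So exactly one isomorphism of triples induces $\phi$.

Next we prove essential surjectivity for $R=k$, by counting. There are
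two quadratic algebras and three Gorenstein cubic algebras over $k$.
So Theorem \ref{torsors} gives exactly six nondegenerate triples. Here
are $j+1$ further triples, pairwise non-isomorphic, with $M=L^2$.
\begin{itemize}
\item Let $L=k\times k[\varepsilon]/(\varepsilon^2)$, with elements
written $x=(x',x_0+x_1\varepsilon)$. Take
$f=x'q_1(x_0,y_0)+y'q_2(x_0,y_0)$, where $q_1,q_2$ span one of the $j$
base point free pencils of quadratic forms.
\item Let $L=k[t]/(t^3)$, with elements written $x=x_0+x_1t+x_2t^2$.
Take $f=x_0(x_0y_1-x_1y_0)+y_0^3$.
\end{itemize}
These are irreducible norm forms. Each factors through $M/iM$, where
$i=(0,\varepsilon)$ or $i=t^2$. So $i$ kills every $df_m$, and the
triples are degenerate. Moreover, let $m,m'$ be a basis of $M$ with
$f(m)=0$. The submodules $L(m+\lambda im')$, for $\lambda\in k$, are
points of $S$. They contain the two dimensional space
$\operatorname{Ann}(i)m$, so they trace out a line in the
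Grassmannian. Thus $S$ is covered by lines. This is impossible for a
surface as in Proposition \ref{known}.ii, since on its resolution a
line has negative self-intersection, by adjunction and the Hodge index
theorem. So these $j+1$ surfaces are not normal.

By full faithfulness we now have $6+j+1$ non-isomorphic surfaces. By
Lemma \ref{count} there are no others, and the six coming from
nondegenerate triples are exactly the normal ones.

Finally, let $S$ be a surface over $R$. Its closed fiber comes from a
triple, with bundle $\cE_k$. As $\Ext^2(\cE_k,\cE_k)=0$, this bundle
lifts to a bundle $\cE$ on $S$. By Lemma \ref{cohS}, $L:=\End(\cE)$ and
$M:=H^0(S,\cE)$ are free $R$-modules which reduce to $L_k$ and $M_k$.
Lift a generator of $L_k$ to $t\in L$. By Nakayama's lemma,
$L=R[t]/(g)$ for a monic cubic $g$, the $L$-module $M$ is free of rank
2, and $M$ generates $\cE$. The characteristic polynomial of $t$ on
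$\cE$ has coefficients in $H^0(S,\cO_S)=R$ and annihilates $t$, so it
equals $g$. We obtain a morphism $S\ra W$. It is a closed immersion,
because it is one on the closed fiber. As $S$ is flat and $S_k$ is a
Cartier divisor, $S$ is a relative Cartier divisor. Its line bundle is
$\cO(1)$, since $H^1(W_k,\cO)=0$. By Lemma \ref{forms}, $S$ comes from
a triple.
\end{proof}

\begin{theorem}\label{main}
For every scheme $Y$, the functor $(L,Q,f)\mapsto S(L,Q,f)$ is an
equivalence, compatible with base change, between the following
groupoids:
\begin{itemize}
\item Triples $(L,Q,f)$ over $Y$.
\item Del Pezzo surfaces of degree 6 over $Y$, no geometric fiber of
which is a cone.
\end{itemize}
The surfaces whose geometric fibers have at worst du Val singularities
correspond to the nondegenerate triples. They are therefore equivalent
to the data of a quadratic algebra $K$, a Gorenstein cubic algebra
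$L$, and a torsor under $T=\G_{KL}/\G_K\G_L$. Such a surface is smooth
over $Y$ if and only if $K$ and $L$ are \'etale.
\end{theorem}

\begin{proof}
Let $\cM$ and $\cD$ be the stacks formed by the two groupoids. Both are
algebraic and of finite type over $\Z$. Indeed, $\cM$ has a smooth
cover by the open subset of $\A^3\times\P^7$ consisting of the pairs
$(g,f)$ with $f$ geometrically irreducible. The conditions defining
$\cD$ are open in flat proper families. For the exclusion of cones this
follows from Proposition \ref{artin}, which shows that it amounts to
all tangent spaces having dimension at most 4. So the anticanonical
embedding presents $\cD$ as the quotient by $\mathrm{PGL}_7$ of a
subscheme of a Hilbert scheme of $\P^6$.

Let $X\ra\cD$ be a smooth cover by a scheme of finite type, and put
$X'=X\times_\cD\cM$. By Proposition \ref{artin}, $X'(R)\ra X(R)$ is an
equivalence for every Artinian local ring $R$ with algebraically closed
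residue field. So $X'$ has trivial stabilizer group schemes, and is an
algebraic space. The map $X'\ra X$ is \'etale by the infinitesimal
criterion, and is bijective on geometric points. Hence it is an
isomorphism, and so is $\cM\ra\cD$.

The statement on du Val surfaces follows from Propositions \ref{known}
and \ref{artin} and Theorem \ref{torsors}. If $K=k^2$ and $L=k^3$, the
equation $\Pi=\overline\Pi$ is $X_0Y_0Z_0=X_1Y_1Z_1$ in $(\P^1)^3$.
This is the unique smooth del Pezzo surface of degree 6 over $k$, so
the other five pairs give singular surfaces.
\end{proof}

\begin{remark}\label{cones}
Cones must be excluded. Over $k$ there are finitely many triples, but
the cones over elliptic curves have a modulus.

Over a field $F$ the cones can be described separately, because the
vertex is rational. It is the common kernel of the polar forms of the
quadrics containing $S$. Indeed, a larger kernel would give a point of
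$\P^5$ on all tangent lines of the base curve. Projection from this
point would map that sextic curve inseparably onto a curve spanning
$\P^4$, whose degree is at least 4, and this is impossible. So the
remaining surfaces over $F$ are the cones over geometrically integral
$F$-curves of arithmetic genus one, embedded by a line bundle of degree
6.
\end{remark}

\begin{remark}\label{reducible}
The theorem also fails for reducible fibers, even if $f$ is allowed to
be reducible. Let $R=\mathbb R[[s]]$. In the Weil restriction of $\P^2$
from $\mathbb C[[s]]$ to $R$, consider the equations
\[|z_0|^2=|z_1|^2,\qquad |z_2|^2=s|z_1|^2.\]
They define a flat family of complete intersections. The closed fiber
is geometrically a union of two cubic scrolls, and the generic fiber is
a smooth del Pezzo surface of degree 6. The function $z_2/z_1=u+iv$
makes the generic fiber a conic bundle over the conic $u^2+v^2=s$. So
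its algebra $Q$ has the ramified quaternion algebra $(-1,s)$ as a
factor, and does not extend to an Azumaya algebra over any cubic
$R$-algebra.
\end{remark}

\section{Pairs of Azumaya Algebras}
\label{secPairs}

We now express the torsor of Theorem \ref{main} in terms of Brauer
classes. The use of corestriction in the next proof follows
\cite[Section 2]{Blu10}. For a pair $(K,L)$ over $Y$, let $C(K,L)$ be
the group of $(\xi,\zeta)\in\Br(K)\times\Br(L)$ such that
\[\cor_{K/Y}\xi=\cor_{L/Y}\zeta=0,\qquad \xi_{KL}=\zeta_{KL}=0.\]

\begin{theorem}\label{H1}
For every scheme $Y$ there is an exact sequence, functorial in $(K,L)$,
\[\Pic(K)\oplus\Pic(L)\ra\Pic(KL)\ra H^1(Y,T)\ra C(K,L)\ra0.\]
If a torsor maps to $(\xi,\zeta)$, then $\zeta$ is the class of the
algebra $Q$ in its triple.
\end{theorem}

\begin{proof}
The character $(a,l)\mapsto N(a)N(l)$ of $\G_K\times\G_L$ sends
$(\lambda^{-1},\lambda)$ to $\lambda$. So it splits the first map in
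(\ref{eq:T}), and identifies $H$ with the direct factor of
$\G_K\times\G_L$ defined by $N(a)N(l)=1$. It follows that $H^1(Y,H)$
and $\Pic(K)\oplus\Pic(L)$ have the same image in $\Pic(KL)$. It also
follows that $H^2(Y,H)$ is the group of $(\xi,\zeta)$ with
$\cor\xi+\cor\zeta=0$.

By the cohomology sequence of $1\ra H\ra\G_{KL}\ra T\ra1$, it remains to
show that such a pair lies in $C(K,L)$ when $\xi_{KL}+\zeta_{KL}=0$.
Put $c=\cor\xi=-\cor\zeta$. Corestriction from $KL$ to $K$ and to $L$
gives $3\xi=c_K$ and $2\zeta=-c_L$. Corestricting the first equation to
$Y$ gives $3c=2c$, so $c=0$. Then $\xi_{KL}=-\zeta_{KL}$ is killed by
both 3 and 2, and is zero.

The algebra $Q$ is the twist of $\End_L(E)$ through $\mu$. By
(\ref{eq:mu}), $\mu$ restricts on $H$ to
$(a,l)\mapsto N(a)l^\#=l^{-1}$. Thus $[Q]=-\zeta=\zeta$.
\end{proof}

So every element of $C(K,L)$ is realized by a du Val family over the
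whole of $Y$, however $K$ and $L$ ramify. The Picard groups measure
exactly the failure of uniqueness which was observed for smooth
families in \cite[Section 2]{KT19}.

\begin{theorem}\label{pairs}
Let $R$ be a semilocal ring, for instance a field. The following two
sets are in natural bijection:
\begin{itemize}
\item Isomorphism classes of del Pezzo surfaces of degree 6 over $R$
whose geometric fibers have at worst du Val singularities.
\item Pairs $(B,Q)$, up to $R$-algebra isomorphisms of $B$ and of $Q$.
Here $B$ is Azumaya of rank 9 over a quadratic algebra $K$, and $Q$ is
Azumaya of rank 4 over a Gorenstein cubic algebra $L$. Both are split
by $KL$, and both have trivial corestriction to $R$.
\end{itemize}
\end{theorem}

\begin{proof}
The ring $KL$ is semilocal, so $\Pic(KL)=0$ and $H^1(R,T)=C(K,L)$. By
Theorem \ref{main}, the surfaces with a given pair $(K,L)$ correspond to
the orbits of $\Aut_R(K)\times\Aut_R(L)$ on $C(K,L)$.

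Let $(\xi,\zeta)\in C(K,L)$. As $\xi_{KL}=0$, there is an invertible
$\xi$-twisted sheaf on $\Spec KL$. Its direct image on $\Spec K$ is
locally free of rank 3, and the endomorphism algebra $B$ of this sheaf
represents $\xi$. Similarly, $\zeta$ is represented by an algebra $Q$ of
rank 4. Over a semilocal ring, an Azumaya algebra is determined by its
class and its rank. So the orbits are the pairs of $R$-isomorphism
classes of such algebras.
\end{proof}

For smooth surfaces over a field, the group $T$, the torsor $U$ and the
boundary map are those of \cite{Blu10}, and we recover the main theorem
of that paper. Its criterion for a rational point extends as follows.

\begin{corollary}
Let $S$ be the surface over a field $F$ given by a pair $(B,Q)$. The
following are equivalent:
\begin{enumerate}
\item[i.] $B$ and $Q$ are split.
\item[ii.] The smooth locus of $S$ has an $F$-point.
\item[iii.] $S$ is rational over $F$.
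\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{H1}, condition i says that $U(F)\ne\emptyset$, and this
implies ii. In that case $S$ contains the affine quadric $q(u)=0$ as a
dense open set. If $F$ is infinite, $L$ has a generator, and equation
(\ref{eq:normal}) can be solved for $u_0$. If $F$ is finite, the smooth
conic at infinity has a rational point, from which we project the
quadric. So i implies iii.

Either ii or iii implies that the $F((s))$-points of $S$ are Zariski
dense, so that $U$ has such a point. Then $B$ and $Q$ split over
$F((s))$. The Brauer group of an Artinian ring is the product of those
of its residue fields, and $\Br(F')\ra\Br(F'((s)))$ is injective for
every field $F'$. Hence $B$ and $Q$ are split.
\end{proof}

\end{document}
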